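\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Mirror symmetry for Looijenga pairs]{The SYZ mirror symmetry conjecture for log Calabi-Yau surfaces with maximal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
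The Strominger-Yau-Zaslow conjecture is established for all log Calabi-Yau surfaces $U=Y\setminus D$ with maximal boundary, in a form which keeps both the Ricci-flat metrics and the singular fibers. These surfaces carry no complete Calabi-Yau metric in general, so we work on open subsets which are homotopy equivalent to $U$ and contain any given compact set. First, we show that a special K\"ahler surface with focus-focus singularities, whose affine structure embeds in the plane in a suitable way, is exactly the base of a special Lagrangian fibration of a Ricci-flat domain in a log Calabi-Yau surface. Secondly, for every deformation family we construct a base both of whose affine structures have this property. It follows that $U$ is mirror to every member of its family near a large complex structure limit. The two fibrations exchange their complex and symplectic affine structures with no error term, and the periods of each surface give the K\"ahler class of the other.
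\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Strominger-Yau-Zaslow (SYZ) conjecture \cite{SYZ} for log Calabi-Yau surfaces with maximal boundary. We follow the formulation of Collins-Jacob-Lin \cite{CJL2}.

\begin{conj}[Strominger-Yau-Zaslow]\label{conj: SYZ}
Let $\check X$ be a Calabi-Yau manifold near a large complex structure limit.
\begin{enumerate}
\item With its Ricci-flat metric, $\check X$ is fibered by special Lagrangian tori, some of which may be singular.
\item The same holds for a second Calabi-Yau manifold $X$, over the same base.
\item The complexified K\"ahler class of $X$ is the image of the complex structure of $\check X$ under a local diffeomorphism, the mirror map.
\item The symplectic affine structure of each fibration is the complex affine structure of the other, and the volumes of the fibers have product $1$.
\end{enumerate}
\end{conj}

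The affine structures in (4) are those of Hitchin \cite{Hit}. For compact manifolds, the recent work of Blum-Liu \cite{BL} and Li \cite{Li} produces special Lagrangian tori in the generic region of a maximal degeneration. The full statement, with singular fibers and an exact exchange of affine structures, is known in far fewer cases.

Auroux \cite{Aur} proposed applying the conjecture to the complement of an anti-canonical divisor. Using the complete metrics of Tian-Yau \cite{TY} and Hein \cite{Hein}, Collins-Jacob-Lin \cite{CJL1,CJL2} proved Conjecture~\ref{conj: SYZ} for ten families of surfaces: a del Pezzo surface minus a smooth anti-canonical curve is mirror to a rational elliptic surface minus an $I_k$ fiber. The latter are examples of \emph{Looijenga pairs}, that is, smooth rational projective surfaces $Y$ with a singular nodal curve $D\in|-K_Y|$. There are infinitely many families of such pairs. Gross-Hacking-Keel \cite{GHK} constructed mirrors for all of them, and Hacking-Keating \cite{HK} proved homological mirror symmetry. Both works are guided by Conjecture~\ref{conj: SYZ}. Special Lagrangian fibrations of $Y\setminus D$ were constructed by Bardwell-Evans-Cheung-Hong-Lin \cite{BCHL}, for K\"ahler forms which are not Ricci-flat.

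The method of \cite{CJL2} cannot reach the general Looijenga pair, because the complete metric on which it rests does not exist. Building on work of Ozuch \cite{Oz}, Li-Liu \cite[Theorem 1.2]{LL} proved that even the complement of a line and a conic in $\mathbb P^2$ has no complete Ricci-flat metric. We show that the conjecture nevertheless holds for every Looijenga pair once the complete metric is replaced by an exhaustion.

\begin{thm}\label{thm: introSYZ}
Let $(Y,D)$ be a Looijenga pair and let $K$ be a compact subset of $U=Y\setminus D$. Let $\check U$ be a member of the deformation family of $U$ sufficiently close to a large complex structure limit. Then there are open sets $K\subset W\subset U$ and $\check W\subset\check U$, whose inclusions are homotopy equivalences, and Ricci-flat K\"ahler metrics on $W$ and $\check W$, such that all four parts of Conjecture~\ref{conj: SYZ} hold for $X=W$ and $\check X=\check W$. Each fibration has $\chi(U)$ singular fibers, all nodal.
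\end{thm}

The precise statement is Theorem~\ref{thm: SYZ}. The complex structure of $U$ is arbitrary, and no positivity is required of $D$. That the mirror lies in the same deformation family agrees with the results and expectations of \cite{HK,LZ}. When $U$ has the distinguished complex structure of \cite{HK}, the K\"ahler form of $\check W$ is exact; see Corollary~\ref{cor: exact}.

\begin{rk}
The metrics in Theorem~\ref{thm: introSYZ} are incomplete, as they must be in general. They are also not canonical, and we prove no analogue of the uniqueness theorem of \cite{CJL2}. The common base is a neighborhood of a tree joining the singular values.
\end{rk}

The usual order of argument is to construct the metric, find the fibration, and then study its base. We proceed in the opposite order.

\begin{thm}\label{thm: introReal}
Let $B$ be a special K\"ahler surface with focus-focus singularities which is framed in the sense of Definition~\ref{defn: framed}. After scaling by a large constant, any relatively compact part of $B$ is the base of a special Lagrangian fibration of a Ricci-flat domain in the interior of a Looijenga pair. The affine structures induced by the fibration are equal to the given ones.
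\end{thm}

See Theorem~\ref{thm: real}. The proof starts from a gluing of Ooguri-Vafa metrics \cite{OV} to a semi-flat metric \cite{GSVY}, as in Gross-Wilson \cite{GW}. We perform the gluing inside the algebraic surface $U$, using the relation between the Ooguri-Vafa space and the surface $pq=1+w$ which goes back to Gaiotto-Moore-Neitzke \cite{GMN} and Chan \cite{Chan}. This gives a closed form $\omega$ and a fibration on whose fibers $\omega$ and $\Im\Omega$ vanish. Of the equations for a hyperK\"ahler triple only $\omega\wedge\Re\Omega=0$ fails. Correcting $\omega$ by a K\"ahler potential would change the base. Instead we solve
\begin{equation}\label{eq: main}
\varphi^*\Im\Omega=\Im\Omega,\qquad \omega\wedge\varphi^*\Re\Omega=0
\end{equation}
for a map $\varphi$, and push forward both $\omega$ and the fibration. The complex structure of $U$ and the periods of the fibration are then unchanged. Equation \eqref{eq: main} is a case of the generalized K\"ahler Calabi-Yau equation of Apostolov-Streets \cite{AS}. See also \cite{Don}, and \cite{BGZ} for the use of generating functions in this setting. To deduce Theorem~\ref{thm: introSYZ} we construct a single base to which Theorem~\ref{thm: introReal} applies twice, once for each of its affine structures.

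The paper is arranged as follows. Section~\ref{sec: prelim} introduces coordinates on $U$ and the class of bases we consider. Theorem~\ref{thm: introReal} is proved in Section~\ref{sec: slag}. Section~\ref{sec: periods} constructs the base, and Section~\ref{sec: MS} defines the mirror map and proves Theorem~\ref{thm: introSYZ}. Appendix~\ref{app: OV} contains the formulas for the Ooguri-Vafa potential, and Appendix~\ref{app: pert} solves \eqref{eq: main}.

\section{Looijenga pairs, period maps and semi-flat metrics}\label{sec: prelim}

\subsection{Toric models and coordinates}
Write the points of $T=(\C^*)^2$ as $\exp 2\pi(\xi+\ii\boldsymbol\theta)$ with $\xi\in\R^2$ and $\boldsymbol\theta=(\theta_1,\theta_2)\in\R^2/\Z^2$. The form
\[
\Omega=-(d\xi_1+\ii d\theta_1)\wedge(d\xi_2+\ii d\theta_2)
\]
is $SL_2(\Z)$-invariant and has integral $1$ over $F=\{\xi=0\}$.

Fix distinct primitive vectors $v_1,\dots,v_k\in\Z^2$ and positive integers $r_1,\dots,r_k$, and put $Q=\sum r_a$. For each $a$ complete $v_a$ to an oriented basis of $\Z^2$. We call the resulting coordinates \emph{adapted to $a$}. The second adapted coordinate of a vector $Z$ is $v_a\wedge Z:=\det(v_a,Z)$. We denote the adapted coordinates on $T$ by $(z,w)$, and those on $\R^2/\Z^2$ by $(\vartheta,\theta)$.

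Let $c=(c_{aj})\in(\C^*)^Q$, where $1\leq j\leq r_a$. For each $a$ add the divisor $\{z=\infty\}$ to $T$, blow up its points $w=-c_{a1},\dots,-c_{ar_a}$ in succession, and remove its strict transform. Call the result $U_c$. By \cite[Proposition 1.3]{GHK}, every Looijenga pair has a toric model after blowing up nodes of $D$. Hence every interior $Y\setminus D$ is of the form $U_c$, and varying $c$ gives its deformation family. For $U=T$ Theorem~\ref{thm: introSYZ} holds with flat metrics, so we assume $k\geq1$.

We have $U_c=\bigcup_aU_a$, where $U_a$ is the union of $T$ and the exceptional curves of index $a$, and $U_a\cap U_{a'}=T$ for $a\neq a'$. In adapted coordinates put
\[
p_j=z\prod_{i\leq j}(1+w/c_{ai}),\qquad 0\leq j\leq r_a .
\]
Then $U_a$ is covered by the charts
\[
\{(p,q,w)\in\C^2\times\C^*: pq=1+w/c_{aj}\},\qquad p=p_j,\quad q=1/p_{j-1},
\]
on which $\Omega$ is a nowhere vanishing multiple of $dp\wedge dq$. Each $p_j$ is a morphism $U_a\to\mathbb P^1$, and $p_{r_a}$ and $1/p_0$ are regular functions. Rotation of $z$ extends to a circle action on $U_a$, which is free away from the points $o_{aj}=\{p=q=0\}$.

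\begin{lem}\label{lem: top}
\begin{itemize}
\item[$(i)$] $U_a/S^1$ is homeomorphic to $\R\times\C^*$, with second coordinate $w$. Each $|p_j|$ is non-decreasing along the lines $w={\rm const}$.
\item[$(ii)$] Let $M_a\subset U_a$ be an invariant open set containing all $o_{aj}$. If $M_a/S^1\to U_a/S^1$ is a homotopy equivalence, then so is $M_a\to U_a$.
\end{itemize}
\end{lem}
\begin{proof}
A fiber of $w$ is $\C^*$ or a chain of rational curves, and on each component one of the $p_j$ is a coordinate. Therefore $|p_{r_a}|^2-|p_0|^{-2}+\sum_{0<j<r_a}\arctan|p_j|$, together with $w$, defines a continuous bijection from the topological $3$-manifold $U_a/S^1$ to $\R\times\C^*$. This proves $(i)$.

Removing the fixed points from the two quotients in $(ii)$ changes neither the fundamental groups nor, by excision, the relative homology of the universal covers. So the inclusion of the punctured quotients is a homotopy equivalence, and so is the inclusion of the circle bundles over them. Adding the fixed points back gives $(ii)$.
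\end{proof}

Let $\Lambda=\{n\in\Z^Q:\sum n_{aj}v_a=0\}$. The orbits over a path from $F$ to $o_{aj}$ form a disc $\Delta_{aj}$, oriented by the path followed by the circle. For $n\in\Lambda$ the chain $\sum n_{aj}\Delta_{aj}$ closes up, by a chain in $F$, to a cycle $\Sigma_n$. It is standard that $n\mapsto\Sigma_n$ identifies $\Lambda$ with $H_2(U_c,\Z)/\Z[F]$; compare \cite[Section 2.2]{HK}. The surface $U_c$ depends only on the character
\[
\big(n\mapsto c^n=\textstyle\prod c_{aj}^{n_{aj}}\big)\in{\rm Hom}(\Lambda,\C^*),
\]
since two values of $c$ with the same character differ by a translation of $T$.

\subsection{Period maps}
A \emph{marked surface} is a connected non-compact Riemann surface $B$ with an open cover $B_0,B_1,\dots,B_k$, in which $B_1,\dots,B_k$ are pairwise disjoint, and with distinct points $b_{aj}\in B_a\setminus\overline{B_0}$. Using the principal branch of the logarithm, put
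\[
E(\zeta)=\frac{1}{2\pi\ii}\big(\zeta\log(-\zeta)-\zeta\big).
\]
The function $\Im E$ is continuous on $\C$, and its derivative in the real direction is $-\frac1{2\pi}\log|\zeta|$.

\begin{defn}
A \emph{period map} on $B$ is a holomorphic map $Z:B_0\to\C^2$, together with holomorphic functions $f_a,\zeta_a$ on $B_a$, subject to the following conditions. Each $\zeta_a$ is injective. With $\zeta_{aj}=\zeta_a(b_{aj})$, the \emph{cuts} $\Gamma_{aj}=\{\zeta_a-\zeta_{aj}\in\R_{\geq0}\}$ do not meet $\overline{B_0}$. On $B_0\cap B_a$, in coordinates adapted to $a$,
\begin{equation}\label{eq: period}
Z=\Big(f_a+\sum_jE(\zeta_a-\zeta_{aj}),\ \zeta_a\Big).
\end{equation}
Period maps are given the topology of locally uniform convergence of $Z,f_a,\zeta_a$.
\end{defn}

Formula \eqref{eq: period} extends $Z$ to the complement of the cuts, and extends $x=\Im Z$ to a continuous map $x:B\to\R^2$. The form $dx_1\wedge dx_2$ extends smoothly to $B\setminus\{b_{aj}\}$. It is positive exactly where $dZ_2\neq0$ and $\Im(dZ_1/dZ_2)>0$. When this holds everywhere, $Z$ defines a special K\"ahler structure with a focus-focus singularity at each $b_{aj}$, and $\Re Z$ and $\Im Z$ are its two affine structures.

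\begin{defn}\label{defn: framed}
A period map is \emph{framed} if the following hold.
\begin{itemize}
\item[$(i)$] Each $\zeta_a(B_a)$ is a rectangle with sides parallel to the axes, and $\Gamma_{aj}\subset\Gamma_{ai}$ only if $i\leq j$.
\item[$(ii)$] The map $x$ is injective, and $dx_1\wedge dx_2>0$ on $B\setminus\{b_{aj}\}$.
\item[$(iii)$] The ray $\mathfrak r_{aj}=x(b_{aj})+\R_{\geq0}v_a$ meets $x(B)$ only in $x(\Gamma_{aj})$, and rays with different indices $a$ are disjoint.
\end{itemize}
\end{defn}

Thus $x$ embeds $B$ in an almost toric base diagram \cite{Sym}, or eigenray diagram in the terminology of \cite{GV}.

\subsection{The semi-flat metric}
Let $R>0$. Over an open subset of $B_0$ on which $x$ is an orientation preserving embedding, identify the product with $\R^2/\Z^2$ with an open subset of $T$ by setting $\xi=Rx$. Put
\begin{equation}\label{eq: sf}
\sigma=R\,(dZ_2\wedge d\theta_1-dZ_1\wedge d\theta_2),\qquad\omega=\Re\sigma .
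\end{equation}
Then $\Im\sigma=\Im\Omega$, and $\omega$ is the semi-flat Ricci-flat K\"ahler form. This is the case $\Psi=\psi$ of the computation \eqref{eq: Omega}--\eqref{eq: error} below, in the local coordinate $RZ_2$. The formula \eqref{eq: sf} is $SL_2(\Z)$-invariant.

\section{Special Lagrangian Fibrations}\label{sec: slag}

The following is the precise form of Theorem~\ref{thm: introReal}.

\begin{thm}\label{thm: real}
Let $Z^\circ$ be a framed period map on $B$, and let $B'\Subset B$ be a connected open set containing the points $b_{aj}$. There are a neighborhood $\mathcal N$ of $Z^\circ$ and a number $R_0$ with the following property. Suppose that $Z\in\mathcal N$, $R\geq R_0$ and
\begin{equation}\label{eq: mass}
\log|c_{aj}|=2\pi R\,\Im\zeta_{aj}.
\end{equation}
Then there are an open set $W\subset U_c$, a K\"ahler form $\omega_{CY}$ on $W$ and a proper surjective map $\pi:W\to B'$ such that:
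\begin{itemize}
\item[$(i)$] $2\omega_{CY}^2=\Omega\wedge\overline\Omega$.
\item[$(ii)$] The map $\pi$ is holomorphic for the complex structure defined by $\sigma_{CY}=\omega_{CY}+\ii\Im\Omega$. Its fibers are special Lagrangian and homologous to $F$. The fiber over each $b_{aj}$ has one node, and the other fibers are smooth tori.
\item[$(iii)$] The fiber over a point $b$ on no cut lies in $T$, its first homology is $H_1(T,\Z)=\Z^2$, and
\[
\int_\gamma\iota_X\sigma_{CY}=R\,\gamma\wedge dZ(X)\qquad\text{for }\gamma\in\Z^2,\ X\in T_bB.
\]
\end{itemize}
\end{thm}

It suffices to consider a sequence of data with $Z\to Z^\circ$ and $R\to\infty$, and to prove the conclusion for all but finitely many terms. We omit the index of the sequence. The letters $C,\delta$ denote positive constants independent of it.

\subsection{The ansatz fibration}
Choose a connected open set $B''$ with $B'\Subset B''\Subset B$, and a partition of unity $\chi_0,\dots,\chi_k$ subordinate to the cover of $B$. Then $\chi_a=1$ on $B_a\setminus\overline{B_0}$, which contains the cuts of index $a$. Choose an open rectangle $\mathcal R_a\Subset\zeta^\circ_a(B_a)$, with sides parallel to the axes, which contains $\zeta_a^\circ(\overline{B''}\cap{\rm supp}\,\chi_a)$.

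Over $B''\setminus\bigcup_{a\geq1}{\rm supp}\,\chi_a$ we use \eqref{eq: sf}. We now describe the ansatz over $\zeta_a^{-1}(\mathcal R_a)$, working in adapted coordinates and dropping the index $a$ where possible. Put
\[
\lambda=s+\ii t=R\zeta_a,\qquad\lambda_j=s_j+\ii t_j=R\zeta_{aj}.
\]
By \eqref{eq: mass} there are $\alpha_j\in\R/\Z$ with $-c_{j}=\exp2\pi(t_j+\ii\alpha_j)$. We call $(\lambda_j,\alpha_j)\in\C\times\R/\Z$ the $j$-th \emph{pole}, and $(\lambda_j+\R_{\geq0},\alpha_j)$ the $j$-th \emph{string}. Let $\psi$ be the first coordinate of $Rx$, let $G,P,\Phi$ be the functions of Appendix~\ref{app: OV}, and define
\begin{equation}\label{eq: Psi}
\Psi(\lambda,\theta)=\psi+\chi_a\sum_jP(\lambda-\lambda_j,\theta-\alpha_j),\qquad V=\Psi_s .
\end{equation}
Where $\chi_a=1$ we have
\begin{equation}\label{eq: PsiOV}
\Psi=R\Im f_a+\frac{\log R}{2\pi}\sum_j(s-s_j)+\sum_j\Phi(\lambda-\lambda_j,\theta-\alpha_j).
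\end{equation}
In this region $\Psi$ is harmonic off the strings, and $V$ is harmonic off the poles. Where $\chi_a\neq1$, the point $\lambda$ has distance at least $\delta R$ from the half-lines $\lambda_j+\R_{\geq0}$. There $\Psi-\psi$ and its derivatives are $O(e^{-\delta R})$ by Lemma~\ref{lem: OV}$(iv)$.

\begin{lem}\label{lem: V}
We have $V\geq\delta$. Let $r$ be the distance to the nearest pole. For $r\geq\frac18$ the function $V$ and its derivatives are $O(\log R)$. For $r\leq\frac14$ the same holds for $V-\frac1{4\pi r}$, and this function is positive.
\end{lem}
\begin{proof}
The function $\psi_s+\frac1{2\pi}\sum\log|\zeta_a-\zeta_{aj}|$ is harmonic and bounded, and $\psi_s\geq2\delta$ by Definition~\ref{defn: framed}$(ii)$. The difference $V-\psi_s$ decays exponentially in $\min_j|\lambda-\lambda_j|$. So there is a constant $A$ with $V\geq\delta$ whenever all $|\lambda-\lambda_j|\geq A$. The points $\lambda_j$ are at least $\delta R$ apart. Hence for $|\lambda-\lambda_j|\leq A$,
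\[
V=G(\lambda-\lambda_j,\theta-\alpha_j)+\frac{\log R}{2\pi}+O(1),
\]
where the last term is bounded with its derivatives. The lemma follows since $G$ is bounded below on this set and $G-\frac1{4\pi r}$ is smooth near the pole.
\end{proof}

Off the strings we assign to $(\lambda,\theta)$ the orbit in $T$ given by
\begin{equation}\label{eq: embed}
z=\exp2\pi(\Psi+\ii\vartheta),\qquad w=\exp2\pi(t+\ii\theta),\qquad\vartheta\in\R/\Z.
\end{equation}

\begin{lem}\label{lem: local}
The assignment \eqref{eq: embed} extends to an open embedding $\mathcal R_a\times\R/\Z\to U_a/S^1$ which sends the $j$-th pole to $o_{aj}$.
\end{lem}
\begin{proof}
On the orbit \eqref{eq: embed} we have
\[
\frac1{2\pi}\log|p_j|=\Psi_j:=\Psi+\frac1{2\pi}\sum_{i\leq j}\log|1+w/c_i|,\qquad\del_s\Psi_j=V.
\]
If $c_i=c_j$ and $i<j$, then the corresponding cuts of $Z^\circ$ are nested, so $s_i<s_j$ by Definition~\ref{defn: framed}$(i)$. Consider a point of a string which is not a pole, and let $j$ be the largest index whose string contains it. The strings through this point are those with $i\leq j$ and $c_i=c_j$. By Lemma~\ref{lem: OV}$(i),(ii)$, the function $\Psi_j$ is smooth there. So the map extends smoothly in the torus chart $(p_j,w)$.

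Near the $j$-th pole, the same argument and Lemma~\ref{lem: OV}$(iii)$ show that $|p_{j-1}|^{-2}$ and $|p_j|^2$ are smooth positive multiples of $r-(s-s_j)$ and $r+(s-s_j)$ respectively. So the map extends continuously, with value $o_{aj}$. As $V>0$, it is strictly increasing on each line $w={\rm const}$. It is therefore injective, and open by invariance of domain.
\end{proof}

Let $M_a\subset U_a$ be the preimage of the image of this embedding. Put $\eta=d\vartheta+\Psi_\theta\,dt-\Psi_t\,d\theta$. Since
\[
d\Psi+\ii d\vartheta=V ds+\ii\eta+(\Psi_t-\ii\Psi_\theta)(dt+\ii d\theta),
\]
we obtain
\begin{equation}\label{eq: Omega}
\Omega=-(Vds+\ii\eta)\wedge(dt+\ii d\theta).
\end{equation}
Off the strings, the flat Laplacian $\Delta\Psi$ is supported in ${\rm supp}\,d\chi_a$ and has mean zero in $\theta$. Let $\varepsilon$ be the function with mean zero in $\theta$ and $\varepsilon_\theta=\Delta\Psi$. It is supported in the same set, and it is $O(e^{-\delta R})$ with all derivatives. Define
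\begin{equation}\label{eq: omega}
\omega=ds\wedge\eta+V\,dt\wedge d\theta-\varepsilon\,ds\wedge dt .
\end{equation}
Then $d\omega=(\Delta\Psi-\varepsilon_\theta)\,ds\wedge dt\wedge d\theta=0$, and
\begin{equation}\label{eq: sigma}
\sigma:=\omega+\ii\Im\Omega=d\lambda\wedge(\eta-\ii V d\theta-\varepsilon\,dt).
\end{equation}
In particular $\sigma^2=0$. Altogether,
\begin{equation}\label{eq: error}
\omega\wedge\Im\Omega=0,\qquad\omega^2=(\Im\Omega)^2,\qquad\omega\wedge\Re\Omega=\frac{\varepsilon}{2V}\,\omega^2 .
\end{equation}
By \eqref{eq: Omega}, the first two terms of \eqref{eq: omega} form a positive $(1,1)$-form. Hence the $(1,1)$-part of $\omega$ is positive. Where $\chi_a=0$ we have $\sigma=d\lambda\wedge(d\vartheta-\tau d\theta)$ with $\tau=\psi_t+\ii\psi_s=dZ_1/dZ_2$, which is \eqref{eq: sf}.

The form $\omega$ and the function $\lambda$ are smooth on all of $M_a$. Indeed, by the Cauchy-Riemann equations, $\eta$ is unchanged if $(\Psi,\vartheta)$ is replaced by $(\Psi_j,\frac1{2\pi}\arg p_j)$. This deals with the strings. Near a pole, $(\omega,\Im\Omega,-\Re\Omega)$ is the Gibbons-Hawking triple of $V$. Since $V-\frac1{4\pi r}$ is smooth, the triple extends to a smooth hyperK\"ahler structure when one point is added \cite{GH,LeB}. The bounded holomorphic functions $p,q$ extend over this point. They are coordinates there, because $dp\wedge dq$ is a non-vanishing multiple of $\Omega$. So this smooth structure is that of $U_a$.

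The pieces agree on overlaps. Gluing them and restricting to $B''$ gives a connected manifold $M$, a proper map $\pi_0:M\to B''$, a closed form $\omega$ on $M$, and a local diffeomorphism $M\to U_c$.

\begin{lem}\label{lem: inj}
The map $M\to U_c$ is injective.
\end{lem}
\begin{proof}
Suppose that along a subsequence two distinct points have the same image. A point of $U_c\setminus T$ lies in only one $U_a$, so by Lemma~\ref{lem: local} the image lies in $T$. We may assume that the projections of the two points converge to $b,b'\in\overline{B''}$. By \eqref{eq: Psi} and \eqref{eq: embed},
\[
\xi=Rx+\sum_{a,j}\chi_a\,P(\lambda-\lambda_{j},\theta-\alpha_{j})\,v_a ,
\]
where each term is written in its own adapted coordinates. Let $x^\circ$, the cuts and the rays refer to $Z^\circ$. By Lemma~\ref{lem: OV}$(iv)$, $R^{-1}\xi\to x^\circ(b)$ if $b$ is on no cut. If $b\in\Gamma_{aj}$, then the distance from $R^{-1}\xi$ to $\mathfrak r_{aj}$ tends to zero, because $P$ is bounded below. The same holds for $b'$.

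Disjoint rays are at positive distance. So Definition~\ref{defn: framed}$(ii),(iii)$ shows that either $b=b'$, or $b$ and $b'$ lie on cuts with the same index $a$. The two points therefore eventually lie in the same $M_a$, or in the semi-flat region over a small disc on which $x$ is injective. This is a contradiction.
\end{proof}

We regard $M$ as an open subset of $U_c$.

\begin{lem}\label{lem: fib}
Statements $(ii)$ and $(iii)$ of Theorem~\ref{thm: real} hold for $(M,\sigma,\pi_0)$, where special Lagrangian means that $\omega$ and $\Im\Omega$ vanish on the fibers.
\end{lem}
\begin{proof}
The closed form $\sigma$ satisfies $\sigma^2=0$ and $\sigma\wedge\overline\sigma\neq0$, so it defines a complex structure. By \eqref{eq: sigma}, $\pi_0$ is holomorphic and $\sigma$ vanishes on its fibers. A fiber in $M_a$ is the union of the orbits over a circle $\{\lambda\}\times\R/\Z$. It is a smooth torus unless $\lambda=\lambda_j$, in which case exactly one orbit is a point. At this point $\lambda$ is a holomorphic moment map for a circle action with weights $\pm1$, so the singularity is a node. Off the cuts, the fiber is a graph over $F$ in $T$, and on it
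\[
\iota_X\sigma=d\lambda(X)\,\big(d\vartheta-(\Psi_t+\ii\Psi_s)\,d\theta\big).
\]
Since $\Psi-\psi$ has mean zero in $\theta$, the periods are those of \eqref{eq: sf}.
\end{proof}

\subsection{Estimates of geometric quantities}
Let $g$ be the Hermitian metric on $M$ defined by the $(1,1)$-part of $\omega$.

\begin{lem}\label{lem: geom}
After multiplying $\omega$ and $\Omega$ by a fixed power of $R$, the hypotheses of Proposition~\ref{prop: pert} hold for $M'=\pi_0^{-1}(\overline{B'})$, with $C_0$ independent of $R$, with $\mathsf V\leq R^{C}$, and with $\|\epsilon\|_{C^2}\leq e^{-\delta R}$.
\end{lem}
\begin{proof}
We first check that, before scaling, each point is the center of a coordinate ball of radius $\delta$ in which $\omega,\Omega,g,g^{-1}$ have $C^{10}$ norm at most $R^C$. In the semi-flat region use the coordinates $(\xi,\boldsymbol\theta)$. In $M_a$, away from the poles, use $s,t,\theta$ and a local trivialization of the circle bundle in which $\eta$ is controlled by $d\eta$. Up to sign and an exponentially small term $d\eta=*dV$, so Lemma~\ref{lem: V} applies.

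Near a pole write $V=\frac1{4\pi r}+f$. For $f=0$ the Gibbons-Hawking space is flat $\R^4$, and $s,t,\theta$ are quadratic polynomials on it. In a suitable gauge $\eta$ differs from the connection of this model by the pull-back of a smooth primitive of $\pm*df$. By Lemma~\ref{lem: V}, the coefficients of the triple and their derivatives are then $O(\log R)$. The volume form is $1+4\pi rf\geq1$ times the Euclidean one. This bounds $g$ and $g^{-1}$.

Now normalize $g$ at the center of each chart by a linear change of coordinates, and dilate by a large fixed power of $R$. This gives charts with uniform bounds for the scaled structure. Before scaling, $M$ has volume $O(R^2)$, and the $\delta R$-neighborhood of $M'$ is relatively compact in $M$ because $g\geq\delta|d\lambda|^2$. The bound for $\epsilon=\varepsilon/2V$ follows from \eqref{eq: error}.
\end{proof}

\subsection{Existence of the Ricci-flat metric}
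\begin{proof}[Proof of Theorem~\ref{thm: real}]
Equation \eqref{eq: main} is unaffected by scaling. By Lemma~\ref{lem: geom} and Proposition~\ref{prop: pert}, it has a solution $\varphi$ near $M'$ which is an embedding, exponentially close to the inclusion in $C^1$. Put
\[
W=\varphi(\pi_0^{-1}(B')),\qquad\omega_{CY}=\varphi_*\omega,\qquad\pi=\pi_0\circ\varphi^{-1}.
\]
By \eqref{eq: main} and \eqref{eq: error} we have $\omega_{CY}\wedge\Omega=0$ and $2\omega_{CY}^2=\Omega\wedge\overline\Omega$. Thus $\omega_{CY}$ is a closed $(1,1)$-form, and it is positive because it is close to $\omega$. Finally $\sigma_{CY}=\varphi_*\sigma$, so $(ii)$ and $(iii)$ follow from Lemma~\ref{lem: fib}.
\end{proof}

In the last step, and in $(iii)$, the fiber of $\pi$ is identified by $\varphi$ with the fiber of $\pi_0$; it is the latter which lies in $T$. Only the resulting identification of its first homology with $\Z^2$ will be used.

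\section{Mirror pairs of period maps}\label{sec: periods}

Replacing $Z$ by $-\ii Z$ exchanges the two affine structures. We now construct period maps for which both $Z$ and $-\ii Z$ are framed. Let
\[
\mathcal C=\{\ell\in\R^Q:0<\ell_{a1}<\dots<\ell_{ar_a}\text{ for all }a\}.
\]

\begin{prop}\label{prop: base}
Let $\ell\in\mathcal C$. There are a marked plane domain $B$ and period maps $Z_m$ on $B$, depending continuously on $m$ in a neighborhood of $\ell$ in $\C^Q$, such that:
\begin{itemize}
\item[$(i)$] $Z_m$ has $\zeta_{aj}=m_{aj}$. The maps $-\ii Z_m$ also form a continuous family of period maps, with $\zeta_a$ replaced by $-\ii\zeta_a$.
\item[$(ii)$] $Z_\ell$ and $-\ii Z_\ell$ are framed.
\item[$(iii)$] $0\in B_0\setminus\bigcup_{a\geq1}\overline{B_a}$ and $Z_\ell(0)=0$. There are analytic arcs $I_a\subset B_0\cup B_a$ which leave $0$ in distinct directions and are otherwise disjoint. The arc $I_a$ contains the points $b_{aj}$ and misses $\overline{B_{a'}}$ for $a'\neq0,a$. The function $v_a\wedge Z_\ell$ is a coordinate near $I_a$ and maps it onto $[0,\ell_{ar_a}]$.
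\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: a model along each arc.} Identify $\R^2$ with $\C$, and write $\mathbf v_a\in\C$ for the number corresponding to $v_a$. The map $Z^0(u)=(\ii u,u)$ satisfies
\[
\Im Z^0=u,\qquad-\Re Z^0=-\ii u,\qquad v_a\wedge Z^0=\overline{\mathbf v}_au .
\]
Let $J_a=\{u:0\leq\overline{\mathbf v}_au\leq\ell_{ar_a}\}$ and $b_{aj}=\ell_{aj}/\overline{\mathbf v}_a$. Let $e_a(\zeta)$ be $\sum_jE(\zeta-\ell_{aj})$ minus its first order Taylor polynomial at $0$. For a large constant $\kappa$ define
\[
Z^a(u)=Z^0(u)+\Big(e_a(\zeta)+(\ii-1)\kappa|v_a|^{-3}\zeta^2\Big)v_a,\qquad\zeta=\overline{\mathbf v}_au .
\]
Then $Z^a-Z^0=O(|u|^2)$ and $v_a\wedge Z^a=\zeta$. Along $J_a$, in adapted coordinates,
\[
\Im\frac{dZ^a_1}{dZ^a_2}=|v_a|^{-2}-\frac1{2\pi}\sum_j\log|1-\zeta/\ell_{aj}|+2\kappa|v_a|^{-3}\zeta .
\]
Since $\log|1-y|\leq y$ for $y\geq0$, this is at least $|v_a|^{-2}$ if $\kappa$ is large.

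Let $\gamma_a$ be the restriction of $-\Re Z^a$ to $J_a$, with boundary values taken from $\Im\zeta<0$. Since $|e_a|\leq C|u|^2$ on $J_a$, we have, with $y=|u|$,
\begin{equation}\label{eq: parabola}
\gamma_a=\frac{\mathbf v_a}{|v_a|}\big(\kappa y^2-\ii y+O(y^2)\big)=\frac{\mathbf v_a}{|v_a|}(\kappa y^2-\ii y)\big(1+O(\kappa^{-1})\big),
\end{equation}
where the implied constants do not depend on $\kappa$. We claim that for large $\kappa$:
\begin{itemize}
\item[$(*)$] the arcs $\gamma_a$ are embedded and meet only at $0$, where they have distinct directions. The ray $\gamma_a(b_{aj})+\R_{\geq0}v_a$ meets $\gamma_a$ only at its initial point, and has positive distance from the arcs and rays of any other index.
\end{itemize}
The assertions about a single index hold because $v_a\wedge\gamma_a=-\zeta$. As functions of $\log y$, the logarithm of the modulus of $\kappa y^2-\ii y$ has derivative at least $1$, and its argument has derivative at most $1$ in absolute value. So if $\gamma_a(y)=\gamma_{a'}(y')\neq0$, then \eqref{eq: parabola} gives first $\log(y/y')=O(\kappa^{-1})$ and then $\arg(\mathbf v_a/\mathbf v_{a'})=O(\kappa^{-1})$. Hence $a=a'$. Finally, the arc and rays of index $a$ lie within a distance of $\R_{\geq0}v_a$ which is independent of $\kappa$, while the rays leave every compact set as $\kappa\to\infty$. This proves $(*)$. We now fix $\kappa$.

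\emph{Step 2: gluing.} Let $N=N_0\cup N_1\cup\dots\cup N_k$ be a neighborhood of $\bigcup J_a$, where $N_0$ is a small disc about $0$ and the $N_a$ are disjoint thin rectangles around $J_a\setminus N_0$, whose closures miss $0$. For $m\in\C^Q$ define a sheaf $\mathcal Z_m$ on $N$ as follows. Over $N_0$ its sections are holomorphic maps $Z$ to $\C^2$. Over $N_a$ they are pairs $(g,\zeta)$ of holomorphic functions with $\zeta(b_{aj})=m_{aj}$. On $N_0\cap N_a$ these are identified by
\begin{equation}\label{eq: glue}
Z=\Big(g+\frac1{2\pi\ii}\sum_j(\zeta-m_{aj})\log(\ell_{aj}-\overline{\mathbf v}_au),\ \zeta\Big)
\end{equation}
in adapted coordinates. This is linear in $(g,\zeta,m)$. Hence $\mathcal Z_0$ is a holomorphic vector bundle of rank two, and $\mathcal Z_m$ is a torsor under it. As $N$ is an open Riemann surface, $\mathcal Z_0$ has a global frame $S_1,S_2$, and every $\mathcal Z_m$ has a global section. Note that $Z^a$ is a section of $\mathcal Z_\ell$ over $N_0\cup N_a$.

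Choose narrow sectors $A_a$ around the rays $\R_{>0}\mathbf v_a$, and a smooth partition of unity $\beta_1,\dots,\beta_k$ on $\C$ with $\beta_a=1$ on $A_a\cap\{|u|\geq1\}$. Let $\beta_0$ be a cut-off function equal to $1$ for $|u|\leq2$ and supported in $|u|<3$. For small $\rho$ put $\widetilde Z=\sum_{a\geq1}\beta_a(u/\rho)Z^a$, and write
\[
\beta_0(u/\rho)\,\frac{\del\widetilde Z}{\del\bar u}=\phi_1S_1+\phi_2S_2 .
\]
Since $Z^a-Z^0=O(|u|^2)$, we have $|\phi_i|\leq C\rho$ and $|d\phi_i|\leq C$, with support in $|u|\leq3\rho$. Let $h_i$ be the Cauchy transform of $\phi_i$ minus its value at $0$. Then $|h_i|\leq C\rho^2$ and $|dh_i|\leq C\rho$. The section
\[
Z_\ell=\widetilde Z-h_1S_1-h_2S_2
\]
of $\mathcal Z_\ell$ vanishes at $0$, and is holomorphic for $|u|<2\rho$ and on each $A_a\cap(N_0\cup N_a)$. This region contains the $\delta\rho$-neighborhood of each $J_a$, with $\delta$ independent of $\rho$. On that neighborhood, the coefficients of $Z_\ell-Z^a$ in the frame $S_1,S_2$ are $O(\rho^2)$, with derivatives $O(\rho)$.

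For small $\rho$, the function $\zeta_a=v_a\wedge Z_\ell$ is therefore injective on this convex neighborhood. By Rouch\'e's theorem its image contains $[0,\ell_{ar_a}]$. The preimage $I_a$ of this interval passes through $0$ and the $b_{aj}$, and converges to $J_a$ in $C^1$ as $\rho\to0$. Differentiating \eqref{eq: glue}, we see that the values of $dZ_1/dZ_2$ for $Z_\ell$ and $Z^a$ differ by $o(1)$, including near the $b_{aj}$. So $\Im(dZ_1/dZ_2)>0$ near $I_a$. The arcs $-\Re Z_\ell|_{I_a}$ converge to $\gamma_a$ uniformly, and in $C^1$ near $0$. They satisfy $v_a\wedge(-\Re Z_\ell)=-\zeta_a$. Hence they have property $(*)$. We now fix $\rho$.

\emph{Step 3: the framings.} For $0<\epsilon_2\ll\epsilon_1\ll\epsilon_0\ll\rho$ put
\[
B_0=\{|u|<\epsilon_0\},\qquad B_a=\{\epsilon_1<\Re\zeta_a<\ell_{ar_a}+\epsilon_2,\ |\Im\zeta_a|<\epsilon_2\}.
\]
Let $S_{aj}$ be a global section of $\mathcal Z_{m}$ for $m$ the basis vector of index $(a,j)$, and let $Z_m=Z_\ell+\sum(m_{aj}-\ell_{aj})S_{aj}$. For $m$ near $\ell$ the function $\zeta_a=v_a\wedge Z_m$ is injective on $B_a$. So $(m_{aj}-\zeta_a)/(\ell_{aj}-\overline{\mathbf v}_au)$ has a holomorphic logarithm there, and \eqref{eq: glue} takes the form \eqref{eq: period}. Thus $Z_m$ is a period map. On $\overline{B_0}\cap B_a$ we have $\Re(\zeta_a-m_{aj})<0$, and
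\[
-\ii E(\zeta)=E(-\ii\zeta)-\tfrac{\ii}{4}\zeta\qquad\text{for }\Re\zeta<0.
\]
So $-\ii Z_m$ is a period map, whose cuts run vertically upwards in the coordinate $\zeta_a$. This proves $(i)$ and $(iii)$.

The map $x$ associated with $Z_\ell$ sends $I_a$ homeomorphically onto an initial segment of $\R_{\geq0}v_a$. Indeed, along $I_a$ its second adapted coordinate vanishes, and its first increases from $0$. The map $\check x$ associated with $-\ii Z_\ell$ restricts on $I_a$ to the arcs with property $(*)$. Both maps are therefore injective on the compact tree $\bigcup I_a$. They are locally injective near it, since in the appropriate coordinate $s+\ii t$ each has the form $(\psi(s,t),t)$ with $\psi$ strictly increasing in $s$. So both are injective on $B$ if the $\epsilon_i$ are small. The same monotonicity shows that a ray of index $a$ meets the image of $B_a$ only along the corresponding cut. The ray has positive distance from $0$ and from the arcs and rays of other indices, so it misses the images of $B_0$ and of the other $B_{a'}$. This proves $(ii)$.
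\end{proof}

\section{Mirror Symmetry and Applications}\label{sec: MS}

\subsection{The large complex structure limit and the mirror map}
For $\check c\in(\C^*)^Q$ put $L(\check c)=\big(-\frac1{2\pi}\log|\check c_{aj}|\big)\in\R^Q$.

\begin{defn}
The surfaces $U_{\check c}$ approach a \emph{large complex structure limit} if $L(\check c)\in R\,\mathcal K$, where $\mathcal K\subset\mathcal C$ is a fixed compact set and $R\to\infty$.
\end{defn}

Up to renumbering, $\mathcal C$ contains every direction in the open positive orthant outside the hyperplanes $\ell_{ai}=\ell_{aj}$. Let $\check{\mathcal M}_{cplx}={\rm Hom}(\Lambda,\C^*)$ be the space of periods of the family. A complexified K\"ahler class $\mathbf B+\ii[\omega]$ on $U_c$ which vanishes on $F$ is an element of ${\rm Hom}(\Lambda,\C/\Z)$. We define the mirror map by
\begin{equation}\label{eq: mirror}
q:\check{\mathcal M}_{cplx}\to{\rm Hom}(\Lambda,\C/\Z),\qquad q(\check c)(\Sigma_n)=\frac1{2\pi\ii}\log\check c^{\,n}.
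\end{equation}
It is a biholomorphism. As in \cite{CJL2}, the field $\mathbf B=\Re q$ does not enter the equations on $U_c$. On the mirror we use the volume form $\check\Omega=-\Omega$, which amounts to reversing the orientation of the fibers.

\subsection{SYZ mirror symmetry for Looijenga pairs}

\begin{thm}\label{thm: SYZ}
Let $c\in(\C^*)^Q$, and let $K\subset U_c$ and $\mathcal K\subset\mathcal C$ be compact. There is $R_0$ such that, whenever $L(\check c)\in R\,\mathcal K$ with $R\geq R_0$, there are open sets $W\subset U_c$ and $\check W\subset U_{\check c}$, K\"ahler forms $\omega$ and $\check\omega$ on them, and maps $\pi:W\to B'$ and $\check\pi:\check W\to B'$ onto a disc, with the following properties.
\begin{itemize}
\item[$(i)$] $2\omega^2=\Omega\wedge\overline\Omega$ and $2\check\omega^2=\check\Omega\wedge\overline{\check\Omega}$.
\item[$(ii)$] $\pi$ and $\check\pi$ are proper special Lagrangian torus fibrations with fibers of volume $1$. Each has $Q=\chi(U_c)$ singular fibers. These are nodal and lie over the same points of $B'$.
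\item[$(iii)$] Over the regular values there is an isomorphism of local systems $H_1(\pi^{-1}(b),\Z)\to H_1(\check\pi^{-1}(b),\Z)$, $\gamma\mapsto\check\gamma$, such that for all $X\in T_bB'$,
\[
\int_\gamma\iota_X\omega=\int_{\check\gamma}\iota_X\Im\check\Omega,\qquad\int_\gamma\iota_X\Im\Omega=\int_{\check\gamma}\iota_X\check\omega .
\]
\item[$(iv)$] The inclusions $W\subset U_c$ and $\check W\subset U_{\check c}$ are homotopy equivalences.
\item[$(v)$] $[\omega]=\Im q(\check c)$. More precisely, for $n\in\Lambda$,
\[
\int_{\Sigma_n}\omega=\int_{\Sigma_n}\Im\check\Omega=-\frac{\log|\check c^{\,n}|}{2\pi},\qquad\int_{\Sigma_n}\check\omega=\int_{\Sigma_n}\Im\Omega=\frac{\log|c^n|}{2\pi}.
\]
\item[$(vi)$] $K\subset W$.
\end{itemize}
\end{thm}
\begin{proof}
By compactness we may assume that $\mathcal K$ is a small neighborhood of a point $\ell\in\mathcal C$. Take $B$ and $Z_m$ from Proposition~\ref{prop: base}. Let $B_0^*$ be a small disc about $0$ which misses $B_1,\dots,B_k$, and let $B_a^*$ be the union of $B_0^*$ and a thin neighborhood of $I_a$. We choose these so that $B_a^*$ is a disc which misses $B_{a'}$ for $a'\neq0,a$, and $B_a^*\cap B_{a'}^*=B_0^*$. Then $B'=\bigcup B_a^*\Subset B$ is a disc. Put
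\[
m_{aj}=\frac1{2\pi R}\big(-\log|\check c_{aj}|+\ii\log|c_{aj}|\big).
\]
This is as close to $\ell$ as we wish if $\mathcal K$ is small and $R$ is large. Condition \eqref{eq: mass} holds for $(Z_m,c)$ and for $(-\ii Z_m,\check c)$. Applying Theorem~\ref{thm: real} to both gives $(W,\omega,\pi)$ and $(\check W,\check\omega,\check\pi)$. This proves $(i)$ and $(ii)$. The fibers have volume $1$ because they are calibrated and homologous to $F$, and $Q=\chi(U_c)$ follows from the construction of $U_c$.

Write $\sigma=\omega+\ii\Im\Omega$ and $\check\sigma=\check\omega-\ii\Im\check\Omega$. The maps $\gamma\mapsto\int_\gamma\iota_{\bullet}\sigma$ and $\check\gamma\mapsto\int_{\check\gamma}\iota_\bullet\check\sigma$ embed the two local systems in the sheaf of holomorphic $1$-forms on $B'\setminus\{b_{aj}\}$. By Theorem~\ref{thm: real}$(iii)$, near $0$ the second image is $-\ii$ times the first. By analytic continuation this holds everywhere. Since $-\ii\sigma=\Im\Omega-\ii\omega$, we obtain $(iii)$.

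For the remaining statements we use the notation of Section~\ref{sec: slag}. The map $\varphi$ is homotopic to the inclusion, so in $(iv)$ and $(v)$ we may work with $\pi_0^{-1}(B')$ and the ansatz form $\sigma$. Over $B_a^*$ the only cut-off function which appears is $\chi_a$. Hence $\pi_0^{-1}(B_a^*)$ is an invariant open subset of $U_a$ containing the fixed points, with quotient $B_a^*\times\R/\Z$. By Lemma~\ref{lem: top} its inclusion in $U_a$ is a homotopy equivalence. So is the inclusion of $\pi_0^{-1}(B_0^*)=B_0^*\times\R^2/\Z^2$ in $T$. These sets form open covers of $\pi_0^{-1}(B')$ and $U_c$ which are closed under intersection, so $\pi_0^{-1}(B')\to U_c$ is a homotopy equivalence. The same argument applies to the mirror, and proves $(iv)$.

We may construct $\Sigma_n$ from the fiber over $0$ and discs $\Delta_{aj}$ lying over $I_a$. By \eqref{eq: sigma}, the contraction of $\sigma$ with the generator of the circle action on $U_a$ is $-R\,d(v_a\wedge Z_m)$. Therefore
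\[
\int_{\Sigma_n}\sigma=R\sum n_{aj}\big(m_{aj}-v_a\wedge Z_m(0)\big)=R\sum n_{aj}m_{aj}.
\]
In the same way $\int_{\Sigma_n}\check\sigma=-\ii R\sum n_{aj}m_{aj}$. This is $(v)$.

Finally, write $K=\bigcup K_a$ with $K_a\subset U_a$ compact. On $K_a$ the functions $|t|$, $|1/p_0|$ and $|p_{r_a}|$ are bounded, where $t=\frac1{2\pi}\log|w|$. Fix a small $\epsilon>0$. For $\mathcal K$ small, $R$ large and $t$ bounded, the segments
\[
-\epsilon\leq\Re(v_a\wedge Z_m)\leq\ell_{ar_a}+\epsilon,\qquad\Im(v_a\wedge Z_m)=t/R
\]
near $I_a$ lie in a fixed compact subset of $B_a^*$. The first adapted coordinate of $x$ is at most $-\delta$ at the left end of such a segment and at least $\delta$ at the right end. By \eqref{eq: Psi} and Lemma~\ref{lem: OV}$(ii)$, we have $\log|p_0|\leq-\delta R$ over the left end and $\log|p_{r_a}|\geq\delta R$ over the right end. By Lemma~\ref{lem: top}$(i)$, on each line $w={\rm const}$ the set $K_a/S^1$ lies between the images of the two ends. So $K_a$ lies over these segments. Thus $K$ is contained in the preimage under $\pi_0$ of a fixed compact subset of $B'$. Since $\varphi$ is exponentially close to the inclusion in $C^1$, it follows that $K\subset W$.
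\end{proof}

\subsection{The distinguished complex structure}
The point $c=(1,\dots,1)$ is the complex structure for which Hacking-Keating prove homological mirror symmetry. Their mirror is an exact symplectic manifold with an almost toric fibration, which has $r_a$ nodal fibers with invariant direction $v_a$ and concurrent invariant lines \cite[Section 1.1]{HK}. Theorem~\ref{thm: SYZ} realizes a neighborhood of the core of this fibration by special Lagrangians.

\begin{cor}\label{cor: exact}
For $c=(1,\dots,1)$ the Ricci-flat K\"ahler form $\check\omega$ is exact. The complex affine structure of $\pi$, which is the symplectic affine structure of $\check\pi$, is that of an open subset of the plane with $r_a$ focus-focus singularities on each ray $\R_{>0}v_a$, all of whose invariant lines pass through the origin. This subset contains the segments from the origin to the singularities.
\end{cor}
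\begin{proof}
The form $\check\omega$ has integral zero over $F$, and over every $\Sigma_n$ by Theorem~\ref{thm: SYZ}$(v)$. The affine structure in question is given by $Rx$, and $v_a\wedge x(b_{aj})=\Im m_{aj}=0$. The required segments are contained in the images of the segments with $t=0$ used in the proof of $(vi)$.
\end{proof}

\appendix

\section{The Ooguri-Vafa potential}\label{app: OV}

Use coordinates $(\lambda,\theta)$ on $\C\times\R/\Z$, with $\lambda=s+\ii t$, and let $r$ be the distance to the origin. Solving $\Delta G=-\delta_0$ by Fourier series in $\theta$ gives the potential of \cite{OV} (see also \cite[Section 3]{GW}),
\[
G=-\frac1{2\pi}\log|\lambda|+\widetilde G,\qquad\widetilde G=\frac1\pi\sum_{n\geq1}K_0(2\pi n|\lambda|)\cos2\pi n\theta ,
\]
where $K_0$ is the modified Bessel function. The function $G$ is harmonic away from the origin, and $G-\frac1{4\pi r}$ is smooth near the origin. For $|\lambda|\geq1$, $\widetilde G$ and its derivatives are $O(e^{-2\pi|\lambda|})$. Off the string $\R_{\geq0}\times\{0\}$ define
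\[
P(\lambda,\theta)=\int_{-\infty}^s\widetilde G(s'+\ii t,\theta)\,ds',\qquad\Phi=\Im E(\lambda)+P .
\]

\begin{lem}\label{lem: OV}
\begin{itemize}
\item[$(i)$] $\Phi$ is smooth and harmonic off the string, and $\Phi_s=G$.
\item[$(ii)$] For $s>0$ we have
\[
\Phi+\frac1{2\pi}\log\big|1-e^{2\pi(t+\ii\theta)}\big|=\Im E(\lambda)+\max(t,0)-\int_s^\infty\widetilde G\,ds',
\]
and the right side is smooth on $\{s>0\}$.
\item[$(iii)$] $\Phi+\frac1{4\pi}\log(r-s)$ extends smoothly to a neighborhood of the origin.
\item[$(iv)$] $P$ is bounded below. If $d={\rm dist}(\lambda,\R_{\geq0})>0$, then $P$ is harmonic and has mean zero in $\theta$. If $d\geq1$, then $P$ and its derivatives are $O(e^{-d})$.
\end{itemize}
\end{lem}
\begin{proof}
For $|\lambda|\leq1$ we have $\widetilde G\geq\frac1{2\pi}\log|\lambda|-C$, and this bound is integrable in $s$, uniformly in $t$. On the path of integration defining $P$ we have $|s'+\ii t|\geq d$. With the decay of $\widetilde G$, these observations prove $(iv)$.

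The identity $\Phi_s=G$ is immediate. It gives $\Phi=\Phi|_{s=-1}+\int_{-1}^sG\,ds'$, so $\Phi$ is real analytic off the string. It is harmonic for $s<0$, hence everywhere off the string. This proves $(i)$. Since $\del_s\log(r-s)=-1/r$, the function in $(iii)$ has smooth $s$-derivative $G-\frac1{4\pi r}$. It is smooth for $s<0$, and $(iii)$ follows by integration.

For $t\neq0$, the formula $\int_\R K_0(a\sqrt{s^2+t^2})\,ds=\frac\pi ae^{-a|t|}$ gives
\[
\int_\R\widetilde G\,ds=\sum_{n\geq1}\frac{e^{-2\pi n|t|}\cos2\pi n\theta}{2\pi n}=\max(t,0)-\frac1{2\pi}\log\big|1-e^{2\pi(t+\ii\theta)}\big| .
\]
This is the identity in $(ii)$. For $s>0$ we have $\Im E=-\frac1{2\pi}\Re(\lambda\log\lambda-\lambda)-\frac12|t|$, so $\Im E+\max(t,0)$ is smooth there.
\end{proof}

\section{The perturbation argument}\label{app: pert}

Let $M$ be a connected non-compact complex surface with a holomorphic volume form $\Omega$. Let $\omega$ be a closed real $2$-form with
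\[
\omega\wedge\Im\Omega=0,\qquad\omega^2=(\Im\Omega)^2,\qquad\omega\wedge\Re\Omega=\epsilon\,\omega^2,
\]
whose $(1,1)$-part is positive and defines a metric $g$. For a compact connected set $M'\subset M$, write $N_j$ for its open $j$-neighborhood. Unless otherwise indicated, norms are taken over $N_{10}$.

\begin{prop}\label{prop: pert}
Suppose that $N_{10}\Subset M$ has volume at most $\mathsf V$, where $\mathsf V\geq1$. Suppose that each point of $N_{10}$ is the center of a unit coordinate ball in which $\omega,\Omega,g,g^{-1}$ have $C^{10}$ norm at most $C_0$. There are $C,\delta>0$, depending only on $C_0$, with the following property. If $\|\epsilon\|_{C^2}\leq\delta\mathsf V^{-6}$, then \eqref{eq: main} has a smooth solution $\varphi$ which embeds a neighborhood of $M'$ in $M$, and whose $C^1$ distance from the inclusion is at most $C\mathsf V^3\|\epsilon\|_{C^2}$.
\end{prop}
\begin{proof}
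\emph{Reduction to a scalar equation.} For $\nu\in T^*_yM$ define $X$ by $\iota_X\Im\Omega=\nu$, and consider the map
\[
\nu\mapsto\big(\exp_y(-X/2),\exp_y(X/2)\big)\in M\times M .
\]
The pull-back of ${\rm pr}_2^*\Im\Omega-{\rm pr}_1^*\Im\Omega$ agrees with the canonical symplectic form at the points of the zero section. Apply Moser's argument, with the primitive given by fiberwise radial contraction. The Moser vector field is $O(|\nu|^2)$. We obtain a symplectic map $\mathcal W$, defined for $|\nu|<\delta$ over $N_9$, with the same $1$-jet along the zero section. The construction is local, so $\delta$ and the $C^4$ norm of $\mathcal W$ are controlled by $C_0$.

For a function $h$ which is small in $C^2$, write $\mathcal W\circ dh=(j_1,j_2)$. The maps $j_1,j_2$ are $C^1$ close to the identity. As the graph of $dh$ is Lagrangian, $\varphi=j_2\circ j_1^{-1}$ preserves $\Im\Omega$. The second equation in \eqref{eq: main} becomes
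\[
\mathcal F(h):=\frac{j_1^*\omega\wedge j_2^*\Re\Omega}{\omega^2}=0 .
\]
Here $\mathcal F(0)=\epsilon$, and $\mathcal F(h)$ is a polynomial in the second derivatives of $h$, whose coefficients are functions of $(y,dh)$ with bounded $C^3$ norm.

Let $\iota_X\Im\Omega=dh$. Then $\iota_X\Omega=2\ii\del h$, so $\mathcal L_X\Re\Omega=-2\ii\del\dbar h$. Also $X$ preserves $\omega^2$. The linearization of the numerator of $\mathcal F$ is therefore
\[
-\tfrac12\mathcal L_X\omega\wedge\Re\Omega+\tfrac12\,\omega\wedge\mathcal L_X\Re\Omega=-2\ii\del\dbar h\wedge\omega-\tfrac12X(\epsilon)\,\omega^2 .
\]
The operator $\mathcal Dh=2\ii\del\dbar h\wedge\omega/\omega^2$ is uniformly elliptic. We have shown that $\mathcal F(h)=\epsilon-\mathcal Dh+\mathcal Q(h)$, where $\mathcal Q(0)=0$ and, for small $h,h'$,
\begin{equation}\label{eq: quad}
\|\mathcal Q(h)-\mathcal Q(h')\|_{C^{1/2}(N_2)}\leq C\big(\|\epsilon\|_{C^2}+\|h\|+\|h'\|\big)\|h-h'\| .
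\end{equation}
The unmarked norm is that of $C^{2,1/2}(N_2)$.

\emph{The linear estimate.} Choose a smoothly bounded open set $O$ with $N_3\subset O\subset N_4$. For $f\in C^{1/2}$ supported in $\overline{N_2}$, let $h=\mathcal Gf$ solve $\mathcal Dh=f$ in $O$ with zero boundary values, and extend $h$ by zero. Since $\omega$ is closed,
\[
\int|dh|^2\,\omega^2\leq C\int\ii\del h\wedge\dbar h\wedge\omega\leq C\|h\|_{L^2}\|f\|_{L^2}.
\]
The connected set $N_7$ is covered by at most $C\mathsf V$ balls of a fixed small radius, with bounded overlap. Since $M$ is connected and non-compact, $h$ vanishes on one of these balls. Join any other ball to it by a chain without repetitions, and apply the Poincar\'e inequality on the enlarged balls along the chain. The square of the mean of $h$ on each ball is then at most $C\mathsf V\int|dh|^2$. Summing over the balls gives $\|h\|_{L^2}^2\leq C\mathsf V^2\int|dh|^2$. Hence $\|h\|_{L^2}\leq C\mathsf V^2\|f\|_{L^2}$, and the interior Schauder estimate yields
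\begin{equation}\label{eq: green}
\|\mathcal Gf\|\leq C\mathsf V^3\|f\|_{C^{1/2}} .
\end{equation}

\emph{Conclusion.} Let $\beta$ be a cut-off function with bounded gradient, equal to $1$ on $N_1$ and supported in $N_2$. By \eqref{eq: quad} and \eqref{eq: green}, if $\mathsf V^6\|\epsilon\|_{C^2}$ is small then
\[
f\mapsto\beta\big(\epsilon+\mathcal Q(\mathcal Gf)\big)
\]
is a contraction of the ball of radius $C\|\epsilon\|_{C^2}$ in the space of $C^{1/2}$ functions supported in $\overline{N_2}$. If $f$ is the fixed point, then $h=\mathcal Gf$ satisfies $\mathcal F(h)=0$ on $N_1$ and $\|h\|\leq C\mathsf V^3\|\epsilon\|_{C^2}$. The equation is elliptic at $h$, so $h$ is smooth on $N_1$. The maps $j_1,j_2$ are $C^1$ close to the identity in uniform charts. They are therefore embeddings of $N_1$ whose images contain $N_{1/2}$, and $\varphi=j_2\circ j_1^{-1}$ is the required map.
\end{proof}

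\end{document}
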